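\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\begin{document}

\title[Domain Wall Return Probability in the XXZ Chain]
{Asymptotics of the Domain Wall Return Probability in the XXZ Chain for Rational and Irrational Anisotropy Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large time asymptotics of the probability that the infinite XXZ spin chain with anisotropy $\Delta=\cos\gamma\in(-1,1)$ returns to the domain wall state. For rational $\gamma/\pi$ we prove the Gaussian law conjectured by St\'ephan, with its power correction. For irrational $\gamma/\pi$ we find the lower and upper exponential decay rates, and show that St\'ephan's exponential law holds if and only if $\gamma/\pi$ is not exponentially well approximable by rationals. The rational case is solved by steepest descent analysis of an interpolation problem on an infinite lattice with a complex periodic weight.
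\end{abstract}

\maketitle

\section{Introduction}
Fix $0<\gamma<\pi$, put $\Delta=\cos\gamma$, and consider the spin-$\frac12$ XXZ Hamiltonian
\begin{equation}
H=\sum_{j\in\Z}\Big[S^1_jS^1_{j+1}+S^2_jS^2_{j+1}+\Delta\big(S^3_jS^3_{j+1}-\tfrac14\big)\Big].
\end{equation}
It acts on the Hilbert space spanned by the domain wall state $\Psi=|\cdots\uparrow\uparrow\downarrow\downarrow\cdots\rangle$ and the states obtained from $\Psi$ by finitely many exchanges of neighboring spins. Our subject is the behavior as $t\to\infty$ of the return amplitude and the return probability, or Loschmidt echo,
\begin{equation}
\mathcal A(t)=\langle\Psi|e^{itH}|\Psi\rangle,\qquad \mathcal R(t)=|\mathcal A(t)|^2.
\end{equation}
Throughout the paper we write
\begin{equation}
\alpha=\gamma/\pi,\qquad \omega=e^{2i\gamma},\qquad r=t\sin\gamma .
\end{equation}

The closest earlier results are contained in:
\begin{enumerate}
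\item the work \cite{VSDH} of Viti, St\'ephan, Dubail, and Haque, which gives $\mathcal R(t)=e^{-t^2/4}$ at the free fermion point $\Delta=0$ (see also \cite{GLC});
\item the work \cite{St} of St\'ephan, in which $\mathcal A(t)$ is written as a Fredholm determinant and evaluated numerically. This led him to conjecture that
\begin{equation}\label{conj}
-\log\mathcal R(t)=\begin{cases}
\Big(\dfrac{q^2}{(q-1)^2}-1\Big)\dfrac{r^2}{12}+\mathrm{const}\cdot\log t+O(1),&\alpha=p/q\text{ in lowest terms},\\[2mm]
r+o(t),&\alpha\text{ irrational},
\end{cases}
\end{equation}
and to pose the analytical derivation of the first formula as an open problem. Further finite time formulae are given in \cite{St2};
\item the work \cite{BF} of Bleher and Fokin on the six-vertex model with positive weights. A formal limit of their result describes the amplitude in imaginary time, but, as observed in \cite{St}, it does not continue to real time in general.
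\end{enumerate}
To our knowledge, neither line of \eqref{conj} has been proved for any $\Delta\ne0$. We prove the first line for every rational $\alpha$, and we determine exactly for which irrational $\alpha$ the second line is true.

The method comes from the work \cite{BL} of Bleher and Liechty on discrete orthogonal polynomials on an infinite lattice, which builds on \cite{BKMM} and \cite{BB}. There the poles of an interpolation problem (IP) are removed by trigonometric factors, in one way on the bands of a constrained equilibrium measure and in another way on its saturated regions. The resulting Riemann--Hilbert problem (RHP) is analyzed by the method of Deift and Zhou \cite{DZ}.

Our analysis has three steps. First, we deduce from a theorem of Borodin and Olshanski \cite{BO} that $\mathcal A(t)$ is governed by an IP on the positive integers with the complex weight $1-\omega^n$. If $\alpha=p/q$, this weight vanishes at every $q$th node, so that the upper constraint drops from $1$ to $1-1/q$. This is the cause of the Gaussian decay. Second, we solve the IP asymptotically. The new difficulty is that the trigonometric factor must be changed each time the equilibrium density crosses a multiple of $1/q$. We show that all these changes are triangular, which explains why $p$ is absent from \eqref{conj}. Third, we treat irrational $\alpha$ by direct operator estimates. In that case the decay rate is decided by the nodes of the saturated region at which the weight is exponentially small.

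\section{Equilibrium Measure}
Let $\alpha=p/q$ in lowest terms, so that $q\ge2$. The weight $1-\omega^n$ is supported on the set $\Lambda=\{n\ge1:q\nmid n\}$. Put
\begin{equation}
\theta=1-\frac1q,\qquad b=\frac1{4\theta^2},\qquad
\rho(x)=\begin{cases}\theta,&0<x\le b,\\ \frac{2\theta}{\pi}\arcsin\sqrt{b/x},&x\ge b.\end{cases}
\end{equation}
The role of the equilibrium measure for the rescaled nodes $\Lambda/r$ is played by $\rho(x)\,dx$. It has infinite mass, and we use it only through the explicit formulae of the next section.

\begin{defin}
The {\it saturated region} is $(0,b)$, and the {\it band} is $(b,\infty)$. The {\it transition points} are the solutions $x_1>\dots>x_{q-2}$ of $\rho(x_m)=m/q$, namely
\begin{equation}
x_m=b\,\sin^{-2}\frac{\pi m}{2(q-1)}.
\end{equation}
We also set $x_0=\infty$ and $x_{q-1}=b$.
\end{defin}

\section{The $g$-function}\label{gf}
On $\C\setminus[0,\infty)$ define, with principal branches,
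\begin{equation}
g(w)=2\theta\Big[\sqrt{b(b-w)}-w\operatorname{arcsinh}\sqrt{-b/w}\Big].
\end{equation}
Then $g'(w)=-2\theta\operatorname{arcsinh}\sqrt{-b/w}$, and the following are checked directly.

{\bf Properties of $g(w)$:}
\begin{enumerate}
\item We have $g(\bar w)=\overline{g(w)}$, and as $w\to\infty$,
\begin{equation}\label{ginf}
g(w)=2(-w)^{1/2}+\tfrac b3(-w)^{-1/2}+O(|w|^{-3/2}).
\end{equation}
\item The function $g(w)-\theta w\log(-w)$ is analytic at $0$, with value $2\theta b>0$.
\item The boundary values from the upper and lower half-planes are
\[
g_\pm(x)=\begin{cases}\mp i\big[2\theta\sqrt{b(x-b)}+\pi x\rho(x)\big],&x>b,\\ \phi(x)\mp i\pi\theta x,&0<x<b,\end{cases}
\]
where $\phi(x)=2\theta\int_x^b\operatorname{arccosh}\sqrt{b/s}\,ds>0$. Thus $g_++g_-$ vanishes on the band and is positive on the saturated region. These are the Euler--Lagrange conditions.
\item For $y>0$ we have $0<\partial_y\Re g(x+iy)<\pi\theta$. For $x>0$ this derivative extends continuously to $y=0$, with value $\pi\rho(x)$. It tends to $0$ at infinity.
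\item The continuation of $\phi$ to $\pm\Im w>0$ is $g(w)\pm i\pi\theta w$, and
\begin{equation}\label{phib}
\phi(w)=\frac2{3b}(b-w)^{3/2}\Big(1+\frac{b-w}{5b}+\cdots\Big),
\end{equation}
where the last factor is analytic at $b$.
\item For $1\le m\le q-2$, the function $\phi_m(w)=\pm g(w)+i\pi mw/q$, $\pm\Im w>0$, is analytic across the band. It satisfies $\phi_m'(x_m)=0$ and
\begin{equation}\label{phim}
\phi_m''(x_m)=i\pi|\rho'(x_m)|,\qquad 2\phi_m(x_m)=-i\nu_m,\qquad \nu_m=\frac1\theta\cot\frac{\pi m}{2(q-1)}.
\end{equation}
The numbers $\nu_m$ are positive and distinct.
\end{enumerate}

\section{Main Results}

\begin{theo}\label{rat}(Asymptotics for rational angles)
Let $\gamma=\pi p/q$, where $0<p<q$ are coprime. There is a constant $C_\gamma\in\C\setminus\{0\}$ such that, as $t\to\infty$,
\begin{equation}
\mathcal A(t)=C_\gamma\,t^{\kappa}\exp\left[-\Big(\frac{q^2}{(q-1)^2}-1\Big)\frac{(t\sin\gamma)^2}{24}\right]\big(1+O(t^{-1/2})\big),
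\end{equation}
where
\begin{equation}
\kappa=\frac1{12}-\frac{(q-1)^2}{6q}.
\end{equation}
\end{theo}

\begin{rem}
The coefficient of $\log t$ in \eqref{conj} is therefore $-2\kappa$. Formula (29) in the arXiv version of \cite{St} is printed with $-\kappa$. The value $-2\kappa$ is the one given by the analytic continuation described in the text following that formula.
\end{rem}

For irrational $\alpha$, let $p_m/q_m$ be the convergents of its continued fraction, and put
\begin{equation}
\beta=\limsup_{m\to\infty}\frac{\log q_{m+1}}{q_m}\in[0,\infty].
\end{equation}

\begin{theo}\label{irr}(Decay rates for irrational angles)
If $\gamma/\pi$ is irrational, then
\begin{equation}
\liminf_{t\to\infty}\frac{-\log\mathcal R(t)}{t}=\sin\gamma,\qquad
\limsup_{t\to\infty}\frac{-\log\mathcal R(t)}{t}=\Big(1+\frac\beta2\Big)\sin\gamma .
\end{equation}
In particular, the second line of \eqref{conj} holds if and only if $\beta=0$.
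\end{theo}

\begin{theo}\label{dio}(Asymptotics for typical angles)
If $q_{m+1}=O(q_m^{1+\ep})$ for every $\ep>0$, as is the case for almost every $\gamma$, then for every $\ep>0$,
\begin{equation}
-\log\mathcal R(t)=t\sin\gamma+O(t^{2/3+\ep}).
\end{equation}
\end{theo}

\begin{rem}
The exponent $\beta$ is the one familiar from the almost Mathieu operator. It is infinite on a dense $G_\delta$ set of angles. On the other hand, if $\omega$ is algebraic and not a root of unity, Baker's theorem \cite{Ba} gives $|1-\omega^n|\ge n^{-C}$ for $n\ge2$, and so $\beta=0$. Hence $-\log\mathcal R(t)\sim t\sqrt{1-\Delta^2}$ for every rational $\Delta\in(-1,1)$ except $0$ and $\pm\frac12$, where the decay is Gaussian. We do not evaluate $C_\gamma$, and we do not treat $\Delta=\pm1$.
\end{rem}

Section \ref{det} gives a determinantal formula for $\mathcal A$, and Section \ref{IP} derives the IP from it. Sections \ref{red}--\ref{fin} contain the steepest descent analysis for rational $\alpha$. The theorems are proved in Sections \ref{pf1} and \ref{pf2}. The letters $C,c$ denote positive constants independent of $r$.

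\section{Determinantal formula}\label{det}
Let $e_n(x)=e^{-x/2}L_{n-1}(x)$, $n\ge1$, be the orthonormal Laguerre basis of $L^2(0,\infty)$. We refer to \cite{Sz} for the identities satisfied by the Laguerre polynomials. Define the unitary operator $U$ by $Ue_n=\omega^ne_n$, let $P$ be the projection onto $L^2(0,r)$, and put
\begin{equation}
T=PUP,\qquad \mathcal D(r)=\det(1-T).
\end{equation}
The Hille--Hardy formula states that, for $|\lambda|<1$,
\begin{equation}\label{HH}
\sum_{n\ge1}\lambda^{2n-2}e_n(x)e_n(y)=\frac{1}{1-\lambda^2}\exp\Big(-\frac{1+\lambda^2}{1-\lambda^2}\,\frac{x+y}2\Big)I_0\Big(\frac{2\lambda\sqrt{xy}}{1-\lambda^2}\Big).
\end{equation}
Letting $\lambda\to e^{i\gamma}$, we see that $U$ acts on $L^1\cap L^2$ by the bounded kernel
\begin{equation}\label{ker}
k(x,y)=\frac{ie^{i\gamma}}{2\sin\gamma}\,e^{-\frac i2(x+y)\cot\gamma}J_0\Big(\frac{\sqrt{xy}}{\sin\gamma}\Big).
\end{equation}

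We use the following theorem from \cite{BO}. Consider the asymmetric simple exclusion process on $\Z$ with right jump rate $1$ and left jump rate $\lambda^2\in(0,1)$, started with the negative integers occupied. Let $\mathfrak h$ be the number of particles at nonnegative sites at time $\tau$. Let $\mathfrak Z$ be the determinantal process on $\Z_{\ge0}$ with kernel $(m,n)\mapsto\int_{(1-\lambda^2)\tau}^\infty e_{m+1}e_{n+1}\,dx$. Then, for all $z$ away from the poles,
\begin{equation}\label{BO}
\mathbb E\prod_{j\ge0}\frac1{1+z\lambda^{2(\mathfrak h+j)}}=\mathbb E\prod_{j\in\mathfrak Z}\frac1{1+z\lambda^{2j}}.
\end{equation}
(The introduction of the arXiv version of \cite{BO} starts the first product at $j=1$. The case $\tau=0$ fixes the indexing as above.)

\begin{prop}\label{detf}
We have $\mathcal A(t)=e^{-r/2}\mathcal D(r)\ne0$ for all $t>0$. The trace norm satisfies $\|T\|_1\le Cr$ for $r\ge1$.
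\end{prop}

\begin{proof}
Label the spin configurations by partitions, with $\Psi$ the empty partition. Then $2H=\mathsf A-\Delta\mathsf N$, where $\mathsf A$ is the adjacency matrix of the Young graph and $\mathsf N$ is the diagonal matrix of degrees. A partition of $n\ge1$ has degree $O(\sqrt n)$. Hence $\|H^n\Psi\|\le C^n\sqrt{n!}$, locally uniformly in $\Delta\in\C$, and similarly for the other basis vectors. So $H$ is essentially self-adjoint for real $\Delta$, and $Z(s,\Delta)=\langle\Psi|e^{sH}|\Psi\rangle$, defined by its power series, is entire in both variables.

A partition has one more addable box than removable boxes. Therefore the generator of the exclusion process is conjugate, by a diagonal matrix, to $2\lambda H-\frac12(1-\lambda^2)$ with $\Delta=\frac12(\lambda+\lambda^{-1})$. It follows that
\[
\mathbb P(\mathfrak h=0)=e^{-(1-\lambda^2)\tau/2}Z(2\lambda\tau,\Delta).
\]
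Multiply \eqref{BO} by $\prod_{j\ge0}(1+z\lambda^{2j})$ and let $z\to-1$. This gives $\mathbb P(\mathfrak h=0)=\mathbb E\prod_{j\notin\mathfrak Z}(1-\lambda^{2j})$. The complement of $\mathfrak Z$ is determinantal with the complementary kernel, so the last expectation is the Fredholm determinant of the kernel \eqref{HH} on $(0,(1-\lambda^2)\tau)$. After rescaling,
\[
Z(s,\Delta)=e^{(\lambda^{-1}-\lambda)s/4}\det\Big(1-\frac s{2\lambda}e^{-\Delta s(x+y)/2}I_0(s\sqrt{xy})\Big)_{L^2(0,1)}.
\]
Both sides are analytic in $s\in\C$ and $\lambda\ne0$. The choice $s=it$, $\lambda=e^{-i\gamma}$ gives $\mathcal A=e^{-r/2}\mathcal D$.

If $Tf=f$, then $f=Pf$ and, by unitarity, $f=Uf$. But $Uf$ is entire by \eqref{ker}, and $f$ vanishes on $(r,\infty)$. Hence $f=0$ and $\mathcal D\ne0$.

Finally, expand $J_0$ in \eqref{ker} in its Taylor series. The $j$th term gives a rank one operator on $L^2(0,r)$, of norm at most $Cr4^{-j}$ if $j\ge er/\sin\gamma$. Thus $T$ is within $O(1)$ in trace norm of an operator of rank $O(r)$. Since $\|T\|\le1$, the bound follows.
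\end{proof}

\section{Interpolation Problem}\label{IP}
We construct the solution of the IP in the manner of Gelfand and Levitan. Let $\mathcal K$ solve
\begin{equation}\label{GL}
\mathcal K(y)=k(r,y)+\int_0^r\mathcal K(x)k(x,y)\,dx.
\end{equation}
By \eqref{ker}, $\mathcal K$ is entire of exponential type and bounded on $[0,\infty)$. The standard formula for the derivative of a Fredholm determinant with respect to an end point gives
\begin{equation}\label{diff}
\mathcal K(r)=-\frac d{dr}\log\mathcal D(r).
\end{equation}
With $\mu=\frac12\coth\frac s2$, introduce
\[
h(x,s)=\frac{e^{-\mu x}}{e^s-1},\qquad F(s)=h(r,s)+\int_0^r\mathcal K(x)h(x,s)\,dx,
\]
and $\Phi(s)=F(s)-F(s-2i\gamma)$. The function $\Phi$ is $2\pi i$-periodic, is analytic off $2\pi i\Z\cup(2i\gamma+2\pi i\Z)$, and is $O(e^{-|\Re s|})$ as $\Re s\to\pm\infty$.

For $\Re s>0$ we have $h(x,s)=\sum_ne^{-ns}e_n(x)$, so that $Uh(\cdot,s)=h(\cdot,s-2i\gamma)$. By \eqref{GL}, $\int_0^\infty\mathcal K(y)h(y,s)\,dy=F(s-2i\gamma)$. Hence, for small $s>0$,
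\[
\Phi(s)=h(r,s)-\int_r^\infty\mathcal K(y)h(y,s)\,dy=h(r,s)\Big(1-\sum_{j\ge0}\frac{\mathcal K^{(j)}(r)}{\mu^{j+1}}\Big).
\]
The series converges for large $|\mu|$. Therefore
\begin{equation}\label{Phi}
\Phi(s)=s^{-1}e^{-r/s}(1-as+\cdots),\qquad a=\frac r{12}+\frac12+\mathcal K(r),
\end{equation}
where the last factor is analytic at $s=0$. Define
\[
u(z)=\Res_{s=0}e^{zs}\Phi(s),\qquad v(z)=\int_0^\infty e^{zs}\Phi(s)\frac{ds}{2\pi i},\qquad v_\pm(z)=\int_{\Gamma_\pm}e^{zs}\Phi(s)\frac{ds}{2\pi i}.
\]
Here $\Gamma_\pm$ leaves $0$ in the positive direction, makes a small half turn around $0$ in $\pm\Im s>0$, and runs to $-\infty$. The function $u$ is entire, $v$ is analytic for $\Re z<1$, and $v_\pm$ are analytic for $\Re z>0$.

\begin{prop}
The function $v$ is meromorphic in $\C$, and for $\Re z>0$,
\begin{equation}\label{conn}
u=v_+-v_-,\qquad v=v_++\frac{e^{2\pi iz}-e^{2i\gamma z}}{1-e^{2\pi iz}}\,u .
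\end{equation}
The pair $(u,v)$ solves the following {\bf Interpolation Problem}.
\begin{enumerate}
\item {\it Analyticity}: $u$ is entire, and $v$ has at most simple poles, at $n=1,2,\dots$
\item {\it Residues at poles}: $\Res_{z=n}v=-\frac1{2\pi i}(1-\omega^n)u(n)$.
\item {\it Asymptotics at infinity}: Fix $r$ and a small $\ep>0$, and let $z=rw$. As $w\to\infty$ with $|\arg(-w)|\le\pi-\ep$,
\begin{equation}\label{asy}
\begin{aligned}
u&=\frac{e^{2r\sqrt{-w}}}{2\sqrt{\pi r}\,(-w)^{1/4}}\Big(1+\frac{a+\frac1{16r}}{\sqrt{-w}}+O(w^{-1})\Big),\\
v&=\frac{-i\,e^{-2r\sqrt{-w}}}{2\sqrt{\pi r}\,(-w)^{1/4}}\Big(1-\frac{a+\frac1{16r}}{\sqrt{-w}}+O(w^{-1})\Big).
\end{aligned}
\end{equation}
For $|\arg w|\le\ep$, the functions $v_\pm$ have the same expansion as $v$, with $-w=e^{\mp i\pi}w$.
\end{enumerate}
\end{prop}

\begin{proof}
The difference $\Gamma_+-\Gamma_-$ is a positive loop around $0$, which gives the first identity. For $0<\Re z<1$, $v-v_+$ is the integral over a line from $-\infty$ to $\infty$ passing just above $0$. If $\Im z>0$, we may push this line to $+i\infty$. The residues of $e^{zs}\Phi$ are $e^{2\pi ijz}u$ at $2\pi ij$, $j\ge1$, and $-e^{2i\gamma z+2\pi ijz}u$ at $2i\gamma+2\pi ij$, $j\ge0$. Their sum gives the second identity, which continues $v$ and implies (1) and (2).

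By \eqref{Phi}, all the integrals have the phase $r(ws-1/s)$, with saddle points $\pm s_0$, where $s_0=(-w)^{-1/2}\to0$. For $u$ integrate over the circle $|s|=|s_0|$. For $v$ rotate the ray of integration within the right half-plane until it passes through $s_0$. For $v_\pm$ take the path of steepest descent through $s_0$, which is a deformation of $\Gamma_\pm$. The terms $1-as$ in \eqref{Phi} contribute $I_0+as_0I_1$ to $u$, and $(K_0-as_0K_1)/\pi i$ to $v$ and $v_\pm$, with the Bessel functions evaluated at $2r/s_0$. The remainder has relative size $O(s_0^2)$. The large argument expansions of the Bessel functions \cite{Ol} now give (3).
\end{proof}

\section{Reduction of IP to RHP}\label{red}
From here through Section \ref{pf1}, $\alpha=p/q$. Let $\sigma_3=\operatorname{diag}(1,-1)$, let $\sigma_+$ and $\sigma_-$ be the matrix units in positions $12$ and $21$, and let $\mathbf J=\sigma_+-\sigma_-$. Introduce
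\[
\zeta=e^{2\pi iz/q},\qquad \Pi=1+\zeta+\dots+\zeta^{q-1},\qquad \tilde\Pi=\zeta^{1-q}\Pi .
\]
Since $\Pi$ vanishes on $\Lambda$, the function $\Pi v$ is entire. With $(\psi_0,\chi_0)=(-v_-,v_+)$, the relations \eqref{conn} read
\begin{equation}
(u,\Pi v)=(\psi_0,\chi_0)\mathbf B_0,\qquad
\mathbf B_0=\begin{pmatrix}1&-(\zeta^p+\dots+\zeta^{q-1})\\1&1+\dots+\zeta^{p-1}\end{pmatrix},\qquad\det\mathbf B_0=\Pi.
\end{equation}
The next lemma is the Szeg\H o recursion for the weight $1-\zeta^p$ on the $q$th roots of unity. What is special about this weight is that every step is triangular. Denote by $[j,k]$ the linear span of $\zeta^j,\dots,\zeta^k$, which is $\{0\}$ if $k<j$.

\begin{lem}\label{fact}
There are matrices $\mathbf E_1,\dots,\mathbf E_{q-2}$, each of the form
\[
\mathbf E_m=\I+c_m\zeta^{\pm m}\sigma_\pm\qquad(\text{``type $\pm$''}),
\]
with constants $c_m$, possibly zero, such that $\mathbf B_m=\mathbf E_m\mathbf B_{m-1}=\left(\begin{smallmatrix}A_m&-C_m\\B_m&D_m\end{smallmatrix}\right)$ satisfies
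\begin{equation}\label{deg}
\begin{aligned}
A_m&\in1+[1,m],& C_m&\in\zeta^{q-1}+[m+1,q-2],\\
B_m&\in1+[-m,-1],& D_m&\in1+[1,q-2-m].
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The conditions \eqref{deg} hold for $m=0$. Assume them for $m-1$. Let $c'$ be the coefficient of $\zeta^m$ in $C_{m-1}$, and $c''$ that of $\zeta^{q-1-m}$ in $D_{m-1}$. If $c''=0$, then $\mathbf E_m=\I+c'\zeta^m\sigma_+$ gives \eqref{deg}. If $c'=0$, then $\mathbf E_m=\I+c''\zeta^{-m}\sigma_-$ does. It remains to prove that $c'c''=0$. Consider
\[
\begin{aligned}
B'&=B_{m-1}+c''\zeta^{-m}A_{m-1}\in1+[-m,-1],\\
D'&=D_{m-1}-c''\zeta^{-m}C_{m-1}\in1-c'c''+[1,q-2-m].
\end{aligned}
\]
Each row $(L,L')$ of $\mathbf B_0$ satisfies $(1-\zeta^p)L\equiv(1-\zeta)L'$ modulo $\zeta^q-1$. The same is then true of $(B',D')$, which is a combination of these rows with Laurent polynomial coefficients. Write $B'\equiv\sum_{j\in\Z/q\Z}b_j\zeta^j$. Comparison of coefficients gives
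\[
b_{-p}=c'c'',\qquad b_j=b_{j-p}\quad\text{for }j=-m,\dots,-1 .
\]
The sequence $-p,-2p,\dots,-(q-1)p$ runs through all nonzero residues. Since $m\le q-2$, it has a first term $-jp$ outside $\{-m,\dots,-1\}$. Then $b_{-p}=\dots=b_{-jp}=0$.
\end{proof}

Define $(\psi_m,\chi_m)=(\psi_{m-1},\chi_{m-1})\mathbf E_m^{-1}$. These functions are analytic for $\Re z>0$, and
\begin{equation}\label{Bm}
(u,\Pi v)=(\psi_m,\chi_m)\mathbf B_m .
\end{equation}
For $m=q-2$ we omit the subscript. In that case $C=\zeta^{q-1}$, $D=1$, and $A+\zeta^{q-1}B=\det\mathbf B=\Pi$. Hence
\begin{equation}\label{last}
\Pi v=\chi-\zeta^{q-1}\psi,\qquad u=\Pi\psi+B\Pi v=\tilde\Pi\chi-A\tilde\Pi v .
\end{equation}
In particular, the entire function $\tilde u=u-B\Pi v$ vanishes on $\Lambda$.

At the end of the lattice we use a Gamma function factor, as Wang and Wong \cite{WW} do for the Meixner polynomials:
\begin{equation}
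G(z)=q^{\frac12-\frac zq}\Big(\frac{-z}e\Big)^{-\theta z}\,\frac{\Gamma(1-z/q)}{\Gamma(1-z)} .
\end{equation}
The ratio of Gamma functions is entire, with simple zeros on $\Lambda$ and no others.

We now pass to the variable $w=z/r$. Fix $0<\delta<b$ so small that $\Re g>\pi\delta$ on $|w|=\delta$, and then a small $\ep>0$. The contour $\Sigma$ consists of:
\begin{itemize}
\item the circle $|w|=\delta$ and the half-line $[\delta,\infty)$;
\item the two {\it rays} $\arg w=\pm\ep$, $|w|\ge\delta$;
\item the vertical segment through $b$ which joins the rays;
\item for $1\le m\le q-2$, the segment $\ell_m$ through $x_m$ which joins the rays and has slope $\pm1$, where $\pm$ is the type of $\mathbf E_m$.
\end{itemize}
The segments cut the sector $|w|>\delta$, $|\arg w|<\ep$ into regions $\Omega_0,\dots,\Omega_{q-1}$, numbered from right to left. Let $\Omega_m^\pm$ be their upper and lower halves. Define the row vector
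\begin{equation}
\mathbf R(w)=\begin{cases}
(\psi_m,\chi_m)\text{ in }\Omega_m^+,\quad(\chi_m,-\psi_m)\text{ in }\Omega_m^-,\quad 0\le m\le q-2,\\
(\psi,\Pi v)\text{ in }\Omega_{q-1}^+,\quad(\chi,\tilde\Pi v)\text{ in }\Omega_{q-1}^-,\\
(\tilde u/G,Gv)\text{ for }|w|<\delta,\\
(u,v)\text{ elsewhere}.
\end{cases}
\end{equation}
It has no poles.

\section{First transformation of the RHP}
Set
\begin{equation}
\mathbf S(w)=2\sqrt{\pi r}\;\mathbf R(w)\,e^{-rg(w)\sigma_3}.
\end{equation}
By property (2) of $g$, the branch cuts of $G$ and $e^{rg}$ cancel in the disk $|w|<\delta$. So $\mathbf S$ is analytic off $\Sigma$, with locally bounded boundary values. By \eqref{asy} and \eqref{ginf}, as $w\to\infty$ in any direction,
\begin{equation}\label{Sinf}
\mathbf S=(-w)^{-1/4}\Big[(1,-i)+\frac{d}{\sqrt{-w}}(1,i)+O(w^{-1})\Big],\qquad d=a+\frac1{16r}-\frac{rb}3 .
\end{equation}
A hat will denote multiplication on the right by $\mathbf J$ in the lower half-plane, with no change in the upper half-plane. From \eqref{last} and Section \ref{gf} we obtain the jumps
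\begin{equation}\label{jumps}
\begin{aligned}
\mathbf S_+&=\mathbf S_-\mathbf J&&\text{on }(b,\infty),\\
\mathbf S_+&=\mathbf S_-(\I-e^{-2r\phi}\sigma_-)&&\text{on }(\delta,b),\\
\mathbf S_{\rm left}&=\mathbf S_{\rm right}(\I\mp e^{2r\phi}\sigma_+)&&\text{on the vertical segment, }\pm\Im w>0,\\
\hat{\mathbf S}_{\rm right}&=\hat{\mathbf S}_{\rm left}(\I+c_me^{\pm2r\phi_m}\sigma_\pm)&&\text{on }\ell_m,\text{ for }\mathbf E_m\text{ of type }\pm .
\end{aligned}
\end{equation}
On the vertical segment $\Re\phi<0$ for $w\neq b$, by property (4). On $\ell_m$ we have $\pm\Re\phi_m\le-c|w-x_m|^2$ if $\ep$ is small, by \eqref{phim}. The next two lemmas deal with the remaining jumps.

\begin{lem}\label{rays}
If $\ep$ is small enough, the jump of $\mathbf S$ on the rays is $\I+O(e^{-cr|w|^{1/2}})$.
\end{lem}

\begin{proof}
For $w=x+iy$ put $h_j(w)=\Re g(w)-\pi j|y|/q$. By properties (3) and (4), on the rays $h_0>0$ everywhere and $h_{q-1}<0$ for $x\ge b$. We claim that for $1\le j\le q-2$, on the rays,
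\begin{equation}\label{sign}
h_j>0\ \text{ if }x\le x_j-|y|,\qquad h_j<0\ \text{ if }x\ge x_j+|y| .
\end{equation}
Near $x_j$ this follows from $h_j=\pi|y|(\rho(x)-j/q+O(y^2))$ and $\rho'(x_j)<0$. Elsewhere it follows from property (3) and the relation $\Re g(w)=\Re g_+(x)+\pi|y|(\rho(x)+o(1))$, which by property (4) holds uniformly on the rays as $\ep\to0$. For large $|w|$ we also have $h_0\ge c|w|^{1/2}$ and $h_1\le-c|w|$.

Let $m\le q-2$. By \eqref{Bm}, $(u,v)$ is obtained from $\mathbf R$ in $\Omega_m^+$ and $\Omega_m^-$, respectively, by multiplication by
\[
\begin{pmatrix}A_m&-C_m/\Pi\\B_m&D_m/\Pi\end{pmatrix},\qquad
\begin{pmatrix}B_m&D_m/\Pi\\-A_m&C_m/\Pi\end{pmatrix}.
\]
In the jump of $\mathbf S$, the entries $12$ and $21$ acquire the factors $e^{2rg}$ and $e^{-2rg}$. By \eqref{deg}, the diagonal entries are $1+O(e^{-2\pi r|y|/q})$, the entry $12$ is $O(e^{2rh_{m+1}})$, and the entry $21$ is $O(e^{-2rh_m})$. In view of \eqref{sign}, this proves the claim except on the pieces $|x-x_m|<|y|$ of the rays.

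Suppose that $\mathbf E_m$ has type $+$. The upper piece then borders $\Omega_m$, and $B_m=B_{m-1}$, so the entry $21$ is in fact $O(e^{-2rh_{m-1}})$. The lower piece borders $\Omega_{m-1}$, and $D_{m-1}=D_m$, so the entry $12$ is in fact $O(e^{2rh_{m+1}})$. Both are exponentially small near $x_m$. For type $-$, the upper piece borders $\Omega_{m-1}$, the lower piece borders $\Omega_m$, and we use $C_{m-1}=C_m$ and $A_m=A_{m-1}$ in the same way.

For $\Omega_{q-1}^\pm$ the matrices are, by \eqref{last},
$\left(\begin{smallmatrix}\Pi&0\\B&1/\Pi\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}\tilde\Pi&0\\-A&1/\tilde\Pi\end{smallmatrix}\right)$.
The entry $21$ of the jump is $O(e^{-2rh_{q-2}})$, and $h_{q-2}>0$ there.
\end{proof}

\begin{lem}\label{circ}
On $|w|=\delta$ we have $\mathbf S_{\rm out}=\mathbf S_{\rm in}\big(\I-\frac{q-1}{12rw}\sigma_3+O(r^{-2})\big)$.
\end{lem}

\begin{proof}
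On the arc outside the sector, and on the arcs bordering $\Omega_{q-1}^+$ and $\Omega_{q-1}^-$, the jumps of $\mathbf R$ are, respectively,
\[
\begin{pmatrix}G&0\\B\Pi/G&1/G\end{pmatrix},\qquad
\begin{pmatrix}G/\Pi&0\\0&\Pi/G\end{pmatrix},\qquad
\begin{pmatrix}G/\tilde\Pi&0\\\Pi/G&\tilde\Pi/G\end{pmatrix}.
\]
By Stirling's formula, combined with the reflection formula on the last two arcs, the entry $11$ is in each case $1-\frac{q-1}{12z}+O(z^{-2})$. The entry $21$ is $O(e^{2\pi r\delta})$. After multiplication by $e^{-2rg}$ it is exponentially small, by the choice of $\delta$.
\end{proof}

\section{Model RHP}
Away from the points $x_m$, the only jump that survives as $r\to\infty$ is $\mathbf J$ on the band. The matrix
\begin{equation}
\mathbf M(w)=(b-w)^{-\sigma_3/4}\begin{pmatrix}1&-i\\1&i\end{pmatrix}
\end{equation}
is analytic off $[b,\infty)$ and has this jump. We record that
\begin{equation}\label{Ms}
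[\mathbf M\sigma_3\mathbf M^{-1}]_{12}=(b-w)^{-1/2}.
\end{equation}
Around $x_1,\dots,x_{q-1}$ we fix small disjoint disks which meet neither the rays nor the circle $|w|=\delta$. In each of them we construct a bounded matrix $\mathbf U$, with constant nonzero determinant, which has the jumps \eqref{jumps}.

\section{Parametrix at the band-saturated region end point}
This is the Airy parametrix of \cite{BKMM} and \cite{BL}. By \eqref{phib}, $\xi=(\frac32r\phi)^{2/3}$ is conformal near $b$ and positive to the left of $b$. Let $Y_\pm=\sqrt\pi\,(\operatorname{Bi}(\xi)\pm i\operatorname{Ai}(\xi))$. Let $\mathbf Q$ be the matrix whose first row is
\[
\begin{aligned}
&(Y_+,Y_-)&&\text{in }\Omega_{q-2}^+,&\qquad&(Y_+,Y_--Y_+)&&\text{in }\Omega_{q-1}^+,\\
&(Y_-,-Y_+)&&\text{in }\Omega_{q-2}^-,&&(Y_-,Y_--Y_+)&&\text{in }\Omega_{q-1}^-,
\end{aligned}
\]
and whose second row is the $\xi$-derivative of the first. Then
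\begin{equation}
\mathbf U=\Big(\frac{\xi}{b-w}\Big)^{\sigma_3/4}\mathbf Q\,e^{-r\phi\sigma_3}
\end{equation}
has the jumps \eqref{jumps}, since the prefactor is analytic. In all four regions the expansions of the Airy functions \cite{Ol} give
\[
\mathbf Qe^{-r\phi\sigma_3}=\xi^{-\sigma_3/4}\Big[\I+\frac{5\sigma_+-7\sigma_-}{72\,r\phi}+O\big((r\phi)^{-2}\big)\Big]\begin{pmatrix}1&-i\\1&i\end{pmatrix}.
\]
Hence, on the boundary of the disk,
\begin{equation}\label{matchb}
\mathbf U\mathbf M^{-1}=\I+\frac{5(b-w)^{-1/2}\sigma_+-7(b-w)^{1/2}\sigma_-}{72\,r\phi}+O(r^{-2}).
\end{equation}

\section{Parametrix at the transition points}
Let $\mathbf E_m$ have type $\pm$, and orient $\ell_m$ downward. The matrix $\hat{\mathbf M}$ is analytic near $x_m$. Since the jump on $\ell_m$ is triangular, we can define $\mathbf U$ by
\begin{equation}
\hat{\mathbf U}=\hat{\mathbf M}\Big(\I+\frac{c_m\sigma_\pm}{2\pi i}\int_{\ell_m}\frac{e^{\pm2r\phi_m(s)}}{s-w}\,ds\Big).
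\end{equation}
By Laplace's method and \eqref{phim}, on the boundary of the disk,
\begin{equation}\label{matchm}
\mathbf U\mathbf M^{-1}=\I+\frac{\tilde c_m\,e^{\mp i\nu_mr}}{\sqrt r\,(w-x_m)}\,\hat{\mathbf M}\sigma_\pm\hat{\mathbf M}^{-1}+O(r^{-3/2}),
\end{equation}
with $\tilde c_m$ independent of $r$. The estimate is uniform also where $\ell_m$ crosses the circle, because the density is analytic and exponentially small there, and $\ell_m$ can be deformed locally.

\section{The second and final transformation of the RHP}\label{fin}
Let $\mathbf X=\mathbf S\mathbf U^{-1}$ in the disks around $x_1,\dots,x_{q-1}$, and $\mathbf X=\mathbf S\mathbf M^{-1}$ elsewhere. Then $\mathbf X$ is bounded, is analytic in these disks, and has no jump on the band. By \eqref{Sinf},
\begin{equation}\label{Xinf}
\mathbf X(w)=\big(1+O(w^{-1}),\,-d/w+O(|w|^{-3/2})\big),\qquad w\to\infty .
\end{equation}
Let $\Sigma_X$ be its jump contour, with all circles oriented clockwise, and write $\mathbf X_+=\mathbf X_-(\I+\mathbf j)$. By \eqref{jumps}, Lemmas \ref{rays} and \ref{circ}, \eqref{matchb}, and \eqref{matchm},
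\begin{equation}
\mathbf j=r^{-1/2}\mathbf j_1+r^{-1}\mathbf j_2+O(r^{-3/2})\quad\text{in }L^1\cap L^\infty(\Sigma_X).
\end{equation}
Here $\mathbf j_1$ lives on the circles around the transition points, and on the $m$th circle it is $e^{\mp i\nu_mr}$ times a function independent of $r$. The term $\mathbf j_2$ lives on the circles around $0$ and $b$, and it is independent of $r$.

By Cauchy's theorem,
\begin{equation}\label{cau}
\mathbf X(w)=(1,0)+\frac1{2\pi i}\int_{\Sigma_X}\frac{\mathbf X_-(s)\mathbf j(s)}{s-w}\,ds .
\end{equation}
The contour does not depend on $r$, and the Cauchy operator $\mathcal C_-$ is bounded on $L^2(\Sigma_X)$. For large $r$ the Neumann series therefore gives $\mathbf X_-=(1,0)(\I+r^{-1/2}\mathcal C_-\mathbf j_1)+O(r^{-1})$, with the error in $L^2$. Letting $w\to-\infty$ in \eqref{cau} and comparing with \eqref{Xinf}, we find
\begin{equation}\label{dexp}
d=\frac1{2\pi i}\int_{\Sigma_X}\Big[\frac{\mathbf j_1}{\sqrt r}+\frac{(\mathcal C_-\mathbf j_1)\mathbf j_1}r+\frac{\mathbf j_2}r\Big]_{12}ds+O(r^{-3/2}).
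\end{equation}

\section{Proof of Theorem \ref{rat}}\label{pf1}
Let $W(r)$ be the contribution of the first two terms in \eqref{dexp}. It is a finite linear combination of functions $r^{-1/2}e^{i\nu r}$ and $r^{-1}e^{i\nu r}$. Each $\nu_m$ enters $\mathbf j_1$ with one sign only, and the $\nu_m$ are positive and distinct. So all the frequencies $\nu$ are nonzero, and $\int_r^\infty W=O(r^{-1/2})$.

By Lemma \ref{circ} and \eqref{Ms}, and by \eqref{matchb} and \eqref{phib},
\[
\begin{aligned}
\Res_{w=0}[\mathbf j_2]_{12}&=-\frac{q-1}{12\sqrt b}=-\frac{(q-1)^2}{6q},\\
\Res_{w=b}[\mathbf j_2]_{12}&=\Res_{w=b}\frac{5b}{48(b-w)^2}\Big(1-\frac{b-w}{5b}\Big)=\frac1{48}.
\end{aligned}
\]
As the circles are clockwise, the third term in \eqref{dexp} contributes $-1/r$ times the sum of these residues. Proposition \ref{detf}, \eqref{diff}, \eqref{Phi}, and \eqref{Sinf} now give
\[
\begin{aligned}
\frac{\partial\log\mathcal A}{\partial r}=-\frac12-\mathcal K(r)
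&=-\frac r{12}\Big(\frac1{\theta^2}-1\Big)+\frac1{16r}-d\\
&=-\frac r{12}\Big(\frac1{\theta^2}-1\Big)+\frac\kappa r-W(r)+O(r^{-3/2}).
\end{aligned}
\]
Integration in $r$ proves the theorem. \qed

For $q=2$ the result is $\kappa=0$ and the exponent $-t^2/8$, in agreement with \cite{VSDH}.

\section{Proof of Theorems \ref{irr} and \ref{dio}}\label{pf2}
Let $\alpha$ be irrational. Put $d_n=|1-\omega^n|$, and write $\|x\|$ for the distance from a real number $x$ to $\Z$, so that $d_n\ge4\|n\alpha\|$. By Proposition \ref{detf}, Theorem \ref{irr} is equivalent to
\begin{equation}\label{goal}
\limsup_{r\to\infty}\frac{\log|\mathcal D(r)|}r=0,\qquad\liminf_{r\to\infty}\frac{\log|\mathcal D(r)|}r=-\frac\beta4 .
\end{equation}
For $f=\sum f_ne_n$ let $\nabla f_n=f_{n+1}-f_n$, and let $(n)_k=n(n+1)\cdots(n+k-1)$. The identity $x^kL_{n-1}^{(k)}=(n)_k(-\nabla)^kL_{n-1}$ and Parseval's formula for the Laguerre functions of index $k$ give
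\begin{equation}\label{mom}
\int_0^\infty x^k|f|^2dx=\sum_{n\ge1}(n)_k|\nabla^kf_n|^2
\end{equation}
whenever the left side is finite. For a unit vector $f\in L^2(0,r)$ the left side is at most $r^k$.

\begin{lem}\label{upper}
For $0<\eta\le\frac12$ put $\mathcal L(\eta,r)=\sum_{k\ge1}(1-\eta)^k\min(\|T\|_1,3/d_k)$. Then $\mathcal L(\eta,r)=o(r)$ for each fixed $\eta$, and
\begin{equation}\label{inside}
|\log\det(1-zT)|\le\mathcal L(\eta,r),\qquad|z|\le1-\eta .
\end{equation}
Moreover, uniformly over operators $K$ of bounded trace norm,
\begin{equation}\label{up}
\log|\det(1-T+K)|\le\mathcal L(\eta,r)+C/\eta+C\eta r,
\end{equation}
so that $\log|\det(1-T+K)|\le o(r)$.
\end{lem}

\begin{proof}
The first statement follows from $\|T\|_1\le Cr$ by dominated convergence. Let $V$ be the shift $Ve_n=e_{n+1}$. Then $UV=\omega VU$ and
\[
Vf(x)=f(x)-\int_0^xe^{-(x-y)/2}f(y)\,dy .
\]
Hence $[V,P]=(1-P)VP$ has rank one and norm at most $1$. It follows that $\|TV-\omega VT\|_1\le2$ and $\|T^kV-\omega^kVT^k\|_1\le2k$. Multiply by $V^*$ and take the trace. Since $V^*V=1$ and $1-VV^*$ is a rank one projection, we get $d_k|\tr T^k|\le2k+1$. This proves \eqref{inside}.

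The function $\log|\det(1-zT+K)|$ is at most $\mathcal L(\eta,r)+\|K\|_1/\eta$ on $|z|=1-\eta$, and at most $Cr$ on $|z|=2$. Hadamard's three circles theorem gives \eqref{up}.
\end{proof}

For the lower bound we estimate the small singular values of $1-T$ on $L^2(0,r)$,
\[
s_j=\sup_{\operatorname{codim}\mathcal V\le j-1}\ \inf_{f\in\mathcal V,\ \|f\|=1}\|(1-T)f\| .
\]
Fix $0<\ep<1$, and define $N$, $m$, and $J$ by
\begin{equation}\label{NJ}
N=\lceil(1+\ep)r/4\rceil,\qquad q_m\le16r<q_{m+1},\qquad J=\lfloor N/q_m\rfloor .
\end{equation}
The number $1/4$ is the end point $b$ of the saturated region when $\theta=1$.

\begin{lem}\label{sing}
There is $c>0$, depending on $\gamma$ and $\ep$, such that for large $r$,
\begin{equation}
s_{J+j}\ge c\min\Big(1,\frac{j^2}{r^2}\Big)\quad(j\ge1),\qquad s_j\ge\frac{j^2}{10\,r\,q_{m+1}}\quad(1\le j\le J).
\end{equation}
\end{lem}

\begin{proof}
Let $f\in L^2(0,r)$ be a unit vector. For every real $\vartheta$,
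\begin{equation}\label{form}
\|(1-T)f\|\ge\sum_nw_n|f_n|^2,
\end{equation}
where
\[
w_n=\Re\big(e^{i\pi\vartheta}(1-\omega^n)\big)=2\sin(\pi n\alpha)\sin\big(\pi(n\alpha+\vartheta)\big).
\]
Put $M=q_{m+1}/2>8r$. Since $|\alpha-p_m/q_m|<1/(q_mq_{m+1})$,
\begin{equation}\label{sep}
\|n\alpha\|\ge\tfrac12\|np_m/q_m\|\ge\frac1{2q_m}\qquad\text{if }n\le M,\ q_m\nmid n .
\end{equation}

{\it The first bound.} Choose $l$ with $(2l+1)(1+\ep/2)^{-l}\le\frac12$, and put $\eta_0=\frac12\min_{j\le l}d_j$. Distinct elements of $\mathcal N=\{n>N:d_n<\eta_0\}$ differ by more than $l$. By \eqref{mom} with $k=2l$, for large $r$,
\[
\Big(\sum_{n>N}|\nabla^{2l}f_{n-l}|^2\Big)^{1/2}\le4^l(1+\ep/2)^{-l}.
\]
In $\nabla^{2l}f_{n-l}$ the coefficient of $f_n$ has modulus $\binom{2l}l\ge4^l/(2l+1)$, and the moduli of the other coefficients sum to at most $4^l$. If $n\in\mathcal N$, the other indices lie outside $\mathcal N$. So the $\ell^2$ norms of $(f_n)$ over $\mathcal N$ and over its complement satisfy $\|f\|_{\mathcal N}\le\frac12+(2l+1)\|f\|_{\mathcal N^c}$. Therefore
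\begin{equation}\label{samp}
\|f\|_{\mathcal N^c}\ge\frac1{4l+4}.
\end{equation}
Each residue class modulo $q_m$ contains at most $17r/q_m$ integers $n\le N$. By \eqref{sep}, the $j$th smallest of the numbers $d_n$ with $n\le N$, $q_m\nmid n$, is thus at least $j/(17r)$. Impose $f_n=0$ at the $J$ multiples of $q_m$ up to $N$, and at the $j-1$ other indices $n\le N$ with the smallest $d_n$ (at all of them, if there are fewer). Now take $\vartheta=0$ in \eqref{form}, so that $w_n=d_n^2/2$, and apply \eqref{samp}.

{\it The second bound.} Let $\delta=q_m\alpha-p_m$, so that $1/(2q_{m+1})<|\delta|<1/q_{m+1}$. We assume $\delta>0$; otherwise reverse the sign of $\vartheta$. Take
\[
\vartheta=\frac j{20r}\le\frac1{20q_m},\qquad\lambda=8j\delta\vartheta\le q_m^{-2},
\]
and impose $f_n=0$ for $n=q_m,\dots,(j-1)q_m$. For every other $n\le M$ we have $w_n\ge\lambda$. Indeed, $w_n\ge q_m^{-2}$ if $q_m\nmid n$, by \eqref{sep}, and $w_n\ge8k\delta\vartheta$ if $n=kq_m$.

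Call an index $n>M$ good if $d_n\ge\sin\gamma$, and bad otherwise. For large $r$ we have $w_n\ge\frac14\sin^2\gamma$ at good indices, and always $w_n\ge\cos\pi\vartheta-1\ge-5\vartheta^2$. If $n$ is bad then $n+1$ is good, because $|1-\omega|=2\sin\gamma$. Let $\Theta=\sum_{\rm good}|f_n|^2$. By \eqref{mom} with $k=1$, $\sum_{\rm bad}|f_n|^2\le2\Theta+2r/M$. Consequently, for large $r$,
\[
\begin{aligned}
\sum_n(w_n-\lambda)|f_n|^2&\ge\big(\tfrac14\sin^2\gamma-\lambda\big)\Theta-(\lambda+5\vartheta^2)\Big(2\Theta+\frac{2r}M\Big)\\
&\ge-(\lambda+5\vartheta^2)\frac{2r}M\ge-\frac\lambda2 .
\end{aligned}
\]
In the last step we used $2r/M\le\frac14$ and $10\vartheta^2r/M\le40\vartheta^2r\delta=\lambda/4$. By \eqref{form}, $s_j\ge\lambda/2=j^2\delta/(5r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
We have
\[
\frac{|\det(1-(1-\eta)T)|}{|\mathcal D|}=\big|\det\big(1+\eta T(1-T)^{-1}\big)\big|\le\prod_{j\ge1}(1+\eta\mu_j),
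\]
where $\mu_1\ge\mu_2\ge\cdots$ are the singular values of $T(1-T)^{-1}$. They satisfy $\mu_j\le1/s_j$ and $\sum_{k\ge j}\mu_k\le\|T\|_1/s_j$. We apply Lemma \ref{sing} to three groups of factors. The first $J$ factors contribute at most $(11rq_{m+1})^J/J!$. The next $\lceil r\rceil$ contribute at most $\prod_j(1+C\eta r^2/j^2)\le e^{C'r\sqrt\eta}$. The rest contribute at most $e^{C\eta r}$. Together with \eqref{inside}, this gives
\begin{equation}\label{low}
\log|\mathcal D(r)|\ge-J\log q_{m+1}-J\log\frac{30r}J-Cr\sqrt\eta-\mathcal L(\eta,r),
\end{equation}
where the first two terms are absent if $J=0$. Since $J/r\to0$ and $\eta$ is arbitrary,
\[
\log|\mathcal D(r)|\ge-J\log q_{m+1}-o(r).
\]
By \eqref{NJ}, and since $\ep$ is arbitrary, the lower limit in \eqref{goal} is at least $-\beta/4$. Along the sequence $r=q_k$ we have $q_m\ge r>N$, hence $J=0$. So the upper limit is at least $0$, and by Lemma \ref{upper} it equals $0$.

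It remains to show that the lower limit is at most $-\beta/4$ when $\beta>0$. Fix $0<\beta'<\beta$, $0<\ep<\frac12$, and an integer $J_1\ge2\beta'/\ep^2$. Let $m$ run through a sequence on which $q_{m+1}\ge e^{\beta'q_m}$, and take $r=4J_1q_m/(1-2\ep)$. For $n\le J_1q_m$, formula \eqref{mom} with $k=\lfloor\ep r/4\rfloor$ gives
\[
\|(1-P)e_n\|^2\le r^{-k}\int_0^\infty x^ke_n^2\,dx\le\Big(\frac{4(n+k)}r\Big)^k\le(1-\ep)^k\le Ce^{-2\beta'q_m}.
\]
Therefore, for $n=q_m,2q_m,\dots,J_1q_m$,
\[
\|(1-T)e_n\|\le d_n+2\|(1-P)e_n\|\le Ce^{-\beta'q_m}.
\]
Let $E$ be the projection of $L^2(0,\infty)$ onto these $J_1$ basis vectors. Then $K=(e^{\beta'q_m}-1)(1-T)E$ has bounded trace norm, and
\[
\det(1-T+K)=\mathcal D(r)\,e^{J_1\beta'q_m}.
\]
By Lemma \ref{upper}, $\log|\mathcal D(r)|\le-(1-2\ep)\beta'r/4+o(r)$ along our sequence. Letting $\ep\to0$ and $\beta'\to\beta$ completes the proof of \eqref{goal}.
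\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
Keep $\ep=\frac12$ in \eqref{NJ}, and let $\ep'>0$ be arbitrary. By the hypothesis, $J=O(r^{\ep'})$ and $\log q_{m+1}=O(\log r)$. Also, the points $k\alpha$, $0\le k\le n$, are $cn^{-1-\ep'}$ apart modulo $1$. Hence $\sum_{k\le n}1/d_k=O(n^{1+2\ep'})$ and $\mathcal L(\eta,r)=O(\eta^{-1-2\ep'})$. The constants in \eqref{up} and \eqref{low} do not depend on $\eta$. Taking $\eta=r^{-2/3}$ and $K=0$, we obtain $\log|\mathcal D(r)|=O(r^{2/3+2\ep'})$.
\end{proof}

\end{document}
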